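# Chiral duals of 3d $Spin(N)$ and $G_2$ gauge theories at all Chern–Simons levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nii's duality relates the 3d $\mathcal N=2$ $Spin(7)$ gauge theory with $F$ spinors and no Chern–Simons term to a chiral $SU(F-4)$ theory. We extend it to every level $k$. For $k\ge1$ the dual is a $U(F+k-5)$ Chern–Simons theory with a symmetric tensor and a dressed monopole superpotential. The same construction gives duals at every level for $G_2$ with $F$ fundamentals, and for $Spin(7),\dots,Spin(10)$ with $F$ vectors and one spinor. We prove that the dual theories have equal twisted indices at every genus, and equal partition functions on all circle bundles over Riemann surfaces, up to background terms and a constant phase. The proof covers every level when $F$ is at least twice the electric rank, and every magnetic rank when $|k|\le2$. In particular it covers the original duality for all $F\ge6$.

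## 1 Introduction

Three-dimensional Seiberg dualities for classical gauge groups come in families labelled by a Chern–Simons (CS) level [1, 2]. Much less is known for spinor matter and exceptional groups. Starting from the 4d dualities of [3], Nii proposed chiral duals for $Spin(7)$ with spinors and for $G_2$ [4], and later for $Spin(7),\dots,Spin(10)$ with vectors and spinors [5]. These proposals are at level zero. Their evidence consists of operator matching, RG flows, and low-order expansions of the superconformal index at small rank. Some CS-matter dualities for exceptional groups are known at special levels [6], but we know of no dual for these theories at general level.

In this paper we construct such duals and establish exact identities between the two sides at arbitrary rank. The basic example is, for $k\ge2$,
$$
Spin(7)_k\ \text{with }F\text{ spinors}\quad\longleftrightarrow\quad U(F+k-5)\ \text{with }W=Ms\tilde q\tilde q+Y .
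$$
Here $s$ is a symmetric tensor, $\tilde q$ are $F$ anti-fundamentals, $M$ is the meson and $Y$ is a dressed monopole.

The dualities are obtained from the level-zero ones by real mass flows. The identities are proved without assuming any duality, using the Bethe-sum formula of Closset, Kim and Willett [7]. For ordinary SQCD, dual Bethe vacua are complementary factors of one polynomial [7, 8]. We replace this factorization by an equation $P=TB+cEB^*$, which involves a polynomial $B$ and its reflection. The electric spinor then emerges from the pure spinor character of Berkovits and Nekrasov [9].

Section 2 describes the electric theories, and Section 3 gives the duals and the main theorem. Sections 4 and 5 prove it. Section 6 treats Wilson lines and pure $G_2$ CS theory.

## 2 3d $\mathcal N=2$ $Spin(N)_k$ and $(G_2)_k$ gauge theories

We treat the six families of Table 1 together. Each has $F$ flavors $Q_i$, possibly one spinor $S$, and no superpotential. The labels $\delta,\eta$ determine the rank $d=4+\eta-\delta$. The last column is used in Section 3.

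**Table 1: The electric theories**

| row | group | $Q_i$ | $S$ | $d$ | $\delta$ | $\eta$ | $W_0$ in the dual |
|---|---|---|---|---|---|---|---|
| 1 | $Spin(7)$ | $\mathbf 8$ | none | 4 | 0 | 0 | $Y$ |
| 2 | $G_2$ | $\mathbf 7$ | none | 3 | 1 | 0 | $Y+s\tilde q_0\tilde q_0$ |
| 3 | $Spin(8)$ | $\mathbf 8_v$ | $\mathbf 8_s$ | 4 | 0 | 0 | $UY$ |
| 4 | $Spin(7)$ | $\mathbf 7$ | $\mathbf 8$ | 3 | 1 | 0 | $UY+s\tilde q_0\tilde q_0$ |
| 5 | $Spin(10)$ | $\mathbf{10}$ | $\mathbf{16}$ | 5 | 0 | 1 | $Y+M'q\tilde q$ |
| 6 | $Spin(9)$ | $\mathbf 9$ | $\mathbf{16}$ | 4 | 1 | 1 | $Y+M'q\tilde q+s\tilde q_0\tilde q_0+Uq\tilde q_0$ |

A real mass for one flavor shifts $k$ by $\pm1$. Parity reverses $k$, so we take $k\ge0$. The fields $Q_i$ and $S$ have R-charge $0$ and flavor fugacities $m_i$ and $t^{-1}$. Other R-charges are reached by mixing. We set $t=1$ in rows 1–2 and keep $t$ generic otherwise.

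### 2.1 The Bethe sum

We recall the formalism of [7]. A chiral field of fugacity $X$ and R-charge $r$ contributes $\mathrm{Li}_2(X)$ to the twisted superpotential $\mathcal W$ and $(1-X)^{1-r}$ to the dilaton factor $e^\Omega$. This quantization carries a CS level $-\frac12$, while $-\mathrm{Li}_2(1/X)$ carries $+\frac12$. All levels we quote include these halves. The W-bosons contribute $1/\mathfrak d$ to $e^\Omega$, where $\mathfrak d=\prod_\alpha(1-e^\alpha)$ runs over all roots.

The flux, handle-gluing and fibering operators are
$$
\Pi_\xi=\exp\frac{\partial\mathcal W}{\partial\log \xi},\qquad 
\mathcal H=e^\Omega h,\qquad 
\mathcal F=\exp\frac1{2\pi i}\Big(\mathcal W-\sum_\xi\log \xi\,\frac{\partial\mathcal W}{\partial\log \xi}\Big).
$$
Here $\xi$ runs over gauge and flavor fugacities, and $h$ is the gauge Hessian determinant of $\mathcal W$ in a basis of the flux lattice.

A Bethe vacuum is a Weyl orbit on which all gauge flux operators equal $1$, with $\mathfrak d\ne0$ and no chiral fugacity equal to $1$. On the circle bundle $\mathcal M_{g,p}$ of degree $p$ over a genus $g$ surface, with flavor fluxes $\mathfrak n_\xi$,
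$$
Z_{g,p}=\sum_{\rm vacua}\mathcal F^{\,p}\,\mathcal H^{\,g-1}\prod_{\xi\ \rm flavor}\Pi_\xi^{\mathfrak n_\xi}. \tag{2.1}
$$
The case $p=0$ is the twisted index, and $\mathcal M_{0,1}$ is the round $S^3$.

We write $\doteq$ for equality up to a sign and a monomial in $m_i,t$, both independent of the vacuum.

### 2.2 Electric Bethe equations

For a polynomial $f=\sum f_jx^j$ with assigned degree $\nu\ge\deg f$, let $f^*(x)=x^\nu f(1/x)$. Put
$$
P(x)=\prod_{i=1}^F(1-m_ix),\qquad\text{with assigned degree } L=F+k .
$$
Each flavor has weights $y_1^{\pm1},\dots,y_d^{\pm1}$ and $\delta$ zero weights. The flavors and the CS term contribute $P^*(y_a)/P(y_a)$ per unit of flux in direction $a$. The Bethe equations are
$$
\Pi^{\rm el}_a:=\rho_a\,\frac{P^*(y_a)}{P(y_a)}=1,\qquad a=1,\dots,d, \tag{2.2}
$$
with $\rho_a$ defined as follows.

*Rows 1–2.* Here $\prod y_a=1$, the roots are $y_a/y_b$ and $(y_ay_b)^{\pm1}$, and the flux lattice is that of $SU(d)$. So $\rho_a=\rho$ is a Lagrange multiplier.

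*Rows 3–6.* Let $n=4+\eta$, and set $y_n=1$ if $\delta=1$. For $\epsilon\in\{\pm1\}^n$ with $\prod\epsilon_a=1$, let $z_\epsilon=\prod y_a^{\epsilon_a/2}$. The spinor has weights $z_\epsilon^{-1}$. Fluxes are vectors $\gamma\in\mathbb Z^d$ with even sum. The spinor contributes $y^{-(1+\eta)\gamma}\prod_\epsilon(1-tz_\epsilon)^{\epsilon\cdot\gamma/2}=\prod\rho_a^{\gamma_a}$, where
$$
\rho_a=\frac{1}{y_a^{1+\eta}\Delta}\prod_{\epsilon_a=+1}(1-tz_\epsilon),\qquad \Delta^2=\prod_\epsilon(1-tz_\epsilon). \tag{2.3}
$$
A vacuum solves (2.2) for exactly one sign of $\Delta$.

Let $\Lambda$ be the set of torus points with $\mathfrak d\neq0$, together with a nonzero value of $\rho$ or $\Delta$ respectively. It is irreducible of dimension $d$. The dilaton factor is
$$
e^{\Omega_{\rm el}}\doteq \frac{\Delta^2\,P(1)^\delta}{\mathfrak d}\prod_aP(y_a)P(1/y_a), \tag{2.4}
$$
with $\Delta^2$ omitted in rows 1–2.

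## 3 The $U(F+k-d-1)$ magnetic dual

As in [10], a $U(N)$ theory has two levels $(\kappa,l)$. They multiply $\frac1{4\pi}\mathrm{Tr}(A\,\mathrm dA+\cdots)$ and $\frac1{4\pi}\mathrm{Tr}A\,\mathrm d\,\mathrm{Tr}A$. The dual gauge groups are
$$
\begin{array}{lll}
k=0: & SU(N),\ \ N=F-d, & \kappa=0,\\[2pt]
k=1: & U(N),\ \ N=F-d, & (\kappa,l)=(-1,\,1),\\[2pt]
k\ge2: & U(N),\ \ N=F+k-d-1,\quad & (\kappa,l)=\big(-\tfrac{k+1}2,\ \tfrac32\big).
\end{array} \tag{3.1}
$$
The first line is the case treated in [4, 5]. Table 2 lists the fields. In it, $x_1,\dots,x_N$ are the gauge fugacities and
$$
\beta=t^{-2}\prod_i m_i\prod_a x_a .
$$
For $k=0$ the $SU(N)$ condition reads $\beta=1$.

**Table 2: The magnetic fields**

| field | representation | fugacity | R | present for |
|---|---|---|---|---|
| $s$ | symmetric | $x_ax_b$ | 2 | all |
| $\tilde q^{\,i}$ | anti-fundamental | $1/(m_ix_a)$ | 0 | all |
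| $M\sim QQ$ | singlet | $m_im_j$ | 0 | all |
| $\tilde q_0$ | anti-fundamental | $1/x_a$ | 0 | $\delta=1$ |
| $q$ | fundamental | $t^2x_a$ | 2 | $\eta=1$ |
| $M'\sim SSQ$ | singlet | $m_i/t^2$ | 0 | $\eta=1$ |
| $U\sim SS$ | singlet | $t^{-2}$ | 0 | rows 3, 4, 6 |
| $b$ | determinant | $\beta$ | 0 | $k=1$ |

Let $\theta=1$ for $k=1$ and $\theta=0$ otherwise. The superpotential is
$$
W=Ms\tilde q\tilde q+W_0+\theta\,\tilde Y . \tag{3.2}
$$
The monopole $Y$ has flux $(1,0,\dots,0)$, or $(1,0,\dots,0,-1)$ if $k=0$. It is dressed by the determinant of the block of $s$ in the zero-flux directions. The operator $\tilde Y$ is the bare monopole of flux $(0,\dots,0,-1)$.

### 3.1 Mass flows

Start at $k=0$ with $F+1$ flavors and dual group $SU(N+1)$, where $N=F-d$. Sending $m_{F+1}\to0$ gives the electric theory at level one. In the dual we take the vacuum $x_{N+1}\sim1/m_{F+1}$, which preserves $U(N)$. The last color component of $\tilde q^{F+1}$ stays light and becomes $b$.

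Write $\sigma_a=\log x_a$ and $\sigma=\sum_{a\le N}\sigma_a$. The heavy charged fields are $\tilde q^{F+1}_a$, $s_{a,N+1}$, $s_{N+1,N+1}$ and the last components of the other quarks. In that order they give the CS quadratic form
$$
-\tfrac12\sum\sigma_a^2-\tfrac12\sum(\sigma_a-\sigma)^2-2\sigma^2+\tfrac12(F+\delta-\eta)\sigma^2=-\sum\sigma_a^2+\sigma^2 .
$$
Thus $(\kappa,l)=(-1,1)$. The term $\tilde Y$ is the Affleck–Harvey–Witten superpotential [11] of this breaking.

Each further real mass removes one $\tilde q$ and lowers $\kappa$ by $\frac12$. The first one also removes $b$, raises $l$ by $\frac12$ and lifts $\tilde Y$. This gives (3.1) and (3.2). The choice of vacuum is an input to this argument, and the theorem below shows that it loses no Bethe vacua.

A complex mass $M_{FF}$ forces $\langle s\tilde q^F\tilde q^F\rangle\ne0$, as in [4]. It lowers $F$ and $N$ by one at fixed levels. So the duality at large $F$ implies it at smaller $F$.

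### 3.2 Magnetic Bethe equations and monopoles

Define
$$
B(x)=\prod_a\Big(1-\frac x{x_a}\Big),\quad \hat B(x)=\prod_a(1-xx_a),\quad\lambda=\prod_a\frac{-1}{x_a},\quad v=\prod_{a<b}(x_a-x_b),
$$
$$
E(x)=x(1+x)(1-x)^{1-\delta}(1-t^2x)^\eta .
$$
We assign degree $\tilde N=L-d$ to $B$ and degree $d$ to $E$. Then $B^*=\lambda x^{\tilde N-N}\hat B$. Let $u=1-t^2$ if $U$ is present and $u=1$ otherwise.

Apart from one $\mathrm{Li}_2$ for each singlet, the twisted superpotential is
$$
\mathcal W=\sum_{a\le b}\mathrm{Li}_2(x_ax_b)-\sum_a\Big[\sum_i\mathrm{Li}_2(m_ix_a)+\delta\,\mathrm{Li}_2(x_a)-\eta\,\mathrm{Li}_2(t^2x_a)\Big]+\theta\,\mathrm{Li}_2(\beta)+\mathcal W_{CS}.
$$
For $k\ge1$, $\mathcal W_{CS}=-\sum\sigma_a^2+\sigma^2+(2\eta-2)\,\sigma\log t$. For $k=0$, $\mathcal W_{CS}=-\frac12\sum\log^2(-x_a)$. Adding the half-levels of the dilogarithms reproduces (3.1). The Bethe equations are
$$
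\Pi_a:=\frac{P(x_a)}{c\,E(x_a)B^*(x_a)}=1, \tag{3.3}
$$
where $c$ is a Lagrange multiplier for $k=0$, and
$$
c=t^{2-2\eta}\lambda\,(1-\theta\beta)\qquad(k\ge1). \tag{3.4}
$$
The dilaton factor is
$$
e^{\Omega_{\rm mag}}\doteq \frac{\lambda^{4-2N}(1-\theta\beta)\,\hat B(1)^\delta\prod_aP(x_a)}{v^2\,\hat B(t^2)^\eta\prod_{a\le b}(1-x_ax_b)}\;u\,P(t^{-2})^\eta\prod_{i\le j}(1-m_im_j). \tag{3.5}
$$
For $k=0$ we have $\lambda\doteq1$.

For $k\ge1$, the FI term and the power of $\lambda$ in (3.5) are fixed by (3.2). As $x_1\to0$, the bare monopole of flux $(1,0,\dots,0)$ has fugacity $\Pi_1^{-1}\to t^{2-2\eta}\prod_{a>1}x_a^{-2}$. Its R-charge is read from $e^\Omega\sim x_1^{-R}$ and equals $4-2N$. Hence $Y$ has fugacity $t^{2-2\eta}$ and R-charge $2$, as $W_0$ requires.

The limit $x_N\to\infty$ gives a check. For $k=1$ it shows that $\tilde Y$ is neutral with R-charge $2$. For $k\ge2$, $\tilde Y$ has R-charge $2-k$ and, up to sign, fugacity $t^{-2}x_N^{2-k}\prod m_i\prod_{a<N}x_a$. Dressing it with gauginos $W_\alpha$, as in [2], reproduces all the charges of the baryon:
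$$
S^2Q^d\ \sim\ b\,\tilde q^{F-d}\quad(k=1),\qquad\quad S^2Q^d\ \sim\ \tilde Y\,W_\alpha^{k-2}\,\tilde q^{F-d}\quad(k\ge2).
$$
The factor $S^2$ is absent in rows 1–2. For $\delta=1$, replacing one $\tilde q$ by $\tilde q_0$ gives the baryon with $d+1$ flavors.

> **Theorem.** Take any row of Table 1 and any $k\ge0$ for which the magnetic gauge group is non-trivial. Assume $k\le2$ or $F\ge2d$. For generic masses there is a bijection between the electric and magnetic Bethe vacua. After adding background CS terms, it preserves all flavor flux operators and $\mathcal H$, and it preserves $\mathcal F$ up to one constant phase. Hence the partition functions (2.1) agree for all $g$, $p$ and flavor fluxes, up to the $p$-th power of that phase.

## 4 Matching of the Bethe vacua

### 4.1 A polynomial equation

Consider the equation
$$
P=TB+cEB^*,\qquad B(0)=T(0)=1,\qquad T_d=(-1)^dt^2, \tag{4.1}
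$$
with $\deg T=d$ and $\deg B\le\tilde N$. The pairs $(T,c)$ form a space $\mathbb C^d$. The top coefficient of $E$ is $E_{d-1}=-t^{2\eta-2}T_d$.

For distinct $x_a$, (3.3) says that $B$ divides $P-cEB^*$. Comparing top coefficients shows that the condition on $T_d$ is (3.4) for $k\ge1$, and $\beta=1$ for $k=0$. So the magnetic vacua are the solutions of (4.1) in which $B$ has $N$ simple roots and no field is massless.

The reflection of (4.1) is $P^*=T^*B^*+cE^*B$. Therefore (4.1) is equivalent to
$$
DB=T^*P-cEP^*,\qquad D:=TT^*-c^2EE^* . \tag{4.2}
$$
The polynomial $D$ is palindromic of degree $2d$, and $D(0)=T_d$.

**Lemma 1.** *Let $\mathcal X$ be the set of triples $(B,T,c)$ for which $P$ in (4.1) has degree at most $F$. Under the hypotheses of the theorem, $\mathcal X$ is smooth and irreducible of dimension $F$, and it projects onto $\mathbb C^d$. On a dense open subset, $B$ has $N$ simple roots.*

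*Proof.* For $k=0$ there is no condition. For $k=1$ the condition is $B_{\tilde N}=0$, and for $k=2$ one adds $c=t^{2-2\eta}B_N$. In these cases $\mathcal X$ is an affine space with $B_1,\dots,B_N$ free, and the claims follow.

Let $k\ge3$ and $F\ge2d$, and fix $(T,c)$. By (4.2) the linear map $B\mapsto TB+cEB^*$ is injective. Its image has codimension $d$ among polynomials of degree at most $L$, and it contains the multiples of $D$. The monomials $x,\dots,x^F$ span $\mathbb C[x]/(D)$. So the allowed $P$ form an affine space of dimension $F-d$, and $\mathcal X$ is an affine bundle over $\mathbb C^d$.

Finally, $P=D/T_d$ gives $T_dB=T^*-c\,x^{L-2d}E$. This has $N$ simple roots when $T^*$ is coprime to $E$ and $c$ is generic. ∎

### 4.2 The electric solution

**Lemma 2.** *There is a Weyl-invariant map $\Lambda\to\mathbb C^d$, defined away from the zeros of a function $K$, such that*
$$
T(y_a)=c\,\rho_aE^*(y_a),\qquad T^*(y_a)=c\,\rho_a^{-1}E(y_a), \tag{4.3}
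$$
$$
D(x)=T_d\prod_a(1-xy_a)(1-x/y_a). \tag{4.4}
$$
*A generic pair $(T,c)$ comes from exactly one Weyl orbit. In rows 3–6,*
$$
c^2K^2=\Delta^2,\qquad K\doteq u\,T(t^{-2})^\eta . \tag{4.5}
$$

*Proof.* **Rows 1–2.** Let $A=\prod(1-x/y_a)$ and $\bar A=\prod(1-xy_a)=(-1)^dA^*$. Since $\prod y_a=1$, we have $A-\bar A=eE$ with $e=\sum(y_a-y_a^{-1})$. Also $E^*=-(-1)^\delta E$. Then (4.3) holds for
$$
K=1-\rho^2,\qquad T=\frac{A-\rho^2\bar A}{K},\qquad c=-(-1)^\delta\frac{\rho\,e}{K}. \tag{4.6}
$$

**Rows 3–6.** We use the pure spinor character [9],
$$
Z_n=\sum_\epsilon\frac1{(1-tz_\epsilon)\prod_{a<b}(1-y_a^{-\epsilon_a}y_b^{-\epsilon_b})}=\frac{K_n}{\prod_\epsilon(1-tz_\epsilon)}, \tag{4.7}
$$
$$
K_3=1,\qquad K_4=1-t^2,\qquad K_5=1-t^2\chi_v+t^3\bar\chi-t^5\chi+t^6\chi_v-t^8 .
$$
Here $\chi=\sum z_\epsilon$, $\bar\chi$ is the other half-spin character, and $\chi_v$ is the vector character.

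Let $\langle f\rangle$ be the sum (4.7) with $f_\epsilon$ inserted, divided by $Z_n$. By Weyl's formula, $\sum_\epsilon z_\epsilon^{j}/\prod_{a<b}(\cdots)$ is the character of $j$ times the spinor weight. It vanishes for $j=-1,-2$, because the shifted weight then lies on a wall. Hence $\langle z^{-1}\rangle=t$ and $\langle z^{-2}\rangle=t^2$. Define
$$
K=K_n,\qquad \hat T(x)=(1-x)^\delta T(x)=\Big\langle\prod_{a=1}^n(1-xy_a^{-\epsilon_a})\Big\rangle,\qquad c=-(-1)^\delta\frac\Delta K . \tag{4.8}
$$
Then $T(0)=1$ and $T_d=(-1)^d\langle z^{-2}\rangle=(-1)^dt^2$.

At $x=y_a$ only the terms with $\epsilon_a=-1$ survive. In them the inserted product cancels all root factors that involve $a$. What remains is $(1-y_a^2)$ times the sum (4.7) of rank $n-1$, with $t$ replaced by $ty_a^{-1/2}$. Thus
$$
\hat T(y_a)=\frac{(1-y_a^2)(1-t^2/y_a)^\eta}{K}\prod_{\epsilon_a=+1}(1-tz_\epsilon).
$$
By (2.3) this is the first equation of (4.3). The same computation at $x=1/y_a$ gives the second.

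**All rows.** By (4.3), $D$ vanishes at $y_a^{\pm1}$, which gives (4.4). So a generic $(T,c)$ in the image determines the set $\{y_a^{\pm1}\}$ and the values $\rho_a^{\pm1}$ attached to it. The map is therefore generically finite, and it has dense image because both spaces have dimension $d$.

In rows 1–2, the value of $\rho$ separates the $y_a$ from their inverses. In rows 3–6, the only ambiguities beyond the Weyl group are the common sign of the $z_\epsilon$ and, for $\delta=0$, the chirality. Any non-trivial combination of these changes the rational function $\rho_a^2$. This proves generic uniqueness.

It remains to prove the second relation in (4.5) for $n=5$. We take $y_5$ generic and specialize afterwards. Since $\prod_a(1\mp y_a^{-\epsilon_a})=z_\epsilon^{-1}(\chi\mp\bar\chi)$, we have $\hat T(\pm1)=t(\chi\mp\bar\chi)$. Together with the coefficient of $x$ in (4.4), this gives
$$
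1+\hat T_2+\hat T_4=t\chi,\qquad \hat T_1+\hat T_3-t^2=-t\bar\chi,\qquad \hat T_4-t^2\hat T_1=t^2\chi_v .
$$
Substitution yields $t^8\hat T(t^{-2})=-K_5$. ∎

**Lemma 3.** *For generic masses, every electric vacuum has $K\ne0$ and gives a solution of (4.1).*

*Proof.* In rows 3–4, $K=1-t^2\ne0$. In the other rows, suppose that some vacuum has $K=0$ for generic masses. Fix generic $m_2,\dots,m_F$. Then there is an irreducible curve of such vacua along which $m_1$ varies.

Some $y_a$ varies along this curve. Otherwise the $\rho_a$ are constant, and (2.2) makes each $(1-m_1y_a)/(y_a-m_1)$ constant. That forces $y_a^2=1$ for all $a$, contradicting $\mathfrak d\ne0$.

We claim that all non-constant $y_a^{\pm1}$ are roots of one polynomial
$$
R=\phi^*P\mp\phi P^*,\qquad \phi=1\ \text{ or }\ \phi=1-t^2x .
$$
In rows 1–2 this is (2.2) with $\rho=\pm1$. In rows 5–6, the polynomial $\tau=KT$ stays finite at $K=0$. There $\tau_0=\tau_d=0$, and (4.4) gives $\tau\tau^*=\Delta^2EE^*$. Unique factorization gives $\tau=\pm\Delta E$ or $\tau=\pm\Delta E^*$. The claim follows from (4.3) and (2.2).

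The coefficients $R_0,R_1$ are affine functions of $m_1$. They are linearly independent at $m_2=\dots=m_F=0$, and hence generically. So at any value of $m_1$, including $\infty$, at most one root of $R$ tends to zero.

Go to a point of the completed curve where a non-constant $y_a$ tends to zero. All the other $y_b$ then have finite nonzero limits. In rows 1–2 this contradicts $\prod y_b=1$. In rows 5–6 it gives $K\sim(t^6-t^2)/y_a$, contradicting $K=0$.

Now let $G=T^*P-cEP^*$. At any point of $\Lambda$ with $K\neq0$, (4.3) gives
$$
G(y_a)=c\rho_a^{-1}E(y_a)\,(P-\rho_aP^*)(y_a),\qquad G^*(y_a)=-cE^*(y_a)\,(P-\rho_aP^*)(y_a).
$$
At a vacuum, $G$ therefore vanishes at all $y_a^{\pm1}$. These points are distinct unless $y_a=-1$, or $y_a=1$ with $\delta=0$. In those cases $E$ and $E^*$ vanish at $y_a$. Approaching the vacuum in $\Lambda$ at fixed $P$, both displayed values are $o(y_a-y_a^{-1})$, so $G$ has a double zero. Hence $D$ divides $G$, which is (4.2). ∎

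### 4.3 The bijection

By Lemma 1, a proper closed subset of $\mathcal X$ has dimension less than $F$. It therefore contains no solution of (4.1) for generic $P$. So for generic masses every solution has $c\ne0$, $B$ has $N$ simple roots, $D$ has simple roots, and $(T,c)$ comes from exactly one Weyl orbit in $\Lambda$. We may also assume that $(T,c)$ are local coordinates on $\Lambda$ there. By generic smoothness the solutions are non-degenerate.

That orbit solves (2.2), because (4.3) gives
$$
P(y_a)=(TB+cEB^*)(y_a)=\rho_a\,(cE^*B+T^*B^*)(y_a)=\rho_aP^*(y_a). \tag{4.9}
$$
A generic $P$ is coprime to $P^*$ and to $E$. So $P(y_a^{\pm1})\ne0$, and the orbit is an electric vacuum.

If $P(x_a)=0$, then (4.1) gives $B^*(x_a)=0$ and hence $P^*(x_a)=0$, which is impossible. So $P(x_a)=cE(x_a)B^*(x_a)\ne0$, and no magnetic field is massless.

Thus every solution of (4.1) is one electric and one magnetic vacuum. By Lemma 3 and Section 4.1, all vacua arise in this way.

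## 5 Matching of the partition functions

### 5.1 Flavor flux operators

By (4.4), $\Pi^{\rm el}_{m_i}=T_d/[D(m_i)(1-m_i)^\delta]$. Evaluating (4.2) at $x=1/m_i$ turns this into
$$
\Pi^{\rm el}_{m_i}=\frac{t^{2-2\eta}\lambda\,m_i^{\tilde N-N-1}}{c}\cdot\frac{\hat B(m_i)}{(1-m_i^2)\,P(m_i)\,(1-m_i/t^2)^\eta}.
$$
The second factor is the contribution of $\tilde q$, $M$ and $M'$. For $k\ge1$ the first factor is $1/(1-\theta\beta)$ by (3.4), so the two flux operators are equal.

For $k=0$, solving $\beta=1$ for $x_N$ supplies a magnetic factor $1/(-c\lambda)$. The ratio of the two operators is then $(-m_i)^{-1}t^{-2-2\eta}\prod_jm_j^2$. This is the flux operator of a properly quantized background CS term.

In rows 3–6 we also have $\Pi_t^{\rm el}\doteq\Delta^2$. On the magnetic side, for every $k$,
$$
\Pi_t^{\rm mag}\doteq c^2u^2\left(\frac{P(t^{-2})}{\lambda\hat B(t^2)}\right)^{2\eta}\doteq c^2u^2\,T(t^{-2})^{2\eta}\doteq\Delta^2 .
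$$
We used $P=TB$ at the zeros of $E$, and then (4.5). The omitted monomials are perfect squares, so they too come from background CS terms.

### 5.2 Handle-gluing operators

Let $\mathcal V_\nu=\mathrm{span}(x,\dots,x^{\nu-1})$. Let $J$ be the determinant, in monomial bases, of the linearization of (4.1):
$$
\mathcal V_{\tilde N}\oplus\mathcal V_d\oplus\mathbb C\to\mathcal V_L,\qquad(\dot B,\dot T,\dot c)\mapsto\dot P=T\dot B+cE\dot B^*+B\dot T+\dot c\,EB^* .
$$
For $f=\prod(1-\mu_ix)$ put $j(f)=\prod_{i<i'}(1-\mu_i\mu_{i'})$. We show that on both sides
$$
\mathcal H\doteq J\,\frac{j(P)}{j(B)}\,P(1)^\delta\,\Theta,\qquad\Theta:=c\,u\,T(-1)\,T(1)^{1-\delta}\,T(t^{-2})^\eta . \tag{5.1}
$$

**Magnetic side.** Let $k\ge1$. The basis $x,\dots,x^N,xB,\dots,x^dB$ of $\mathcal V_L$ has determinant $\lambda^d$. Modulo $B\mathcal V_d$ we use the coordinates $\dot P(x_1),\dots,\dot P(x_N),\dot P_{L-1}$. On $x,\dots,x^N,x^dB$ they have determinant $\pm v$.

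Equation (3.3) holds identically on solutions of (4.1). So $\dot P(x_a)$ is $-P(x_a)$ times the variation of $\log\Pi_a$ at fixed $P$. Eliminating $\dot c$ with the row $\dot P_{L-1}=T_d\dot\lambda+E_{d-1}\dot c$ imposes the variation of (3.4). Finally, $\det(\partial B_j/\partial\log x_a)=\pm\lambda^Nv$. Hence
$$
J\doteq\lambda^{d-N}v^{-2}\,h_{\rm mag}\prod_aP(x_a).
$$
For $k=0$, the row $\dot P_{L-1}$ and the vector $x^dB$ are absent, and $\lambda$ is fixed. The $\dot c$ column then reduces the determinant to the $SU(N)$ Hessian, giving $J\doteq c^{-1}v^{-2}h_{\rm mag}\prod P(x_a)$.

Insert this in (3.5), using $\hat B(x)=x^NB(1/x)/\lambda$ and
$$
\prod_{a\le b}(1-x_ax_b)=\pm\lambda^{-N-1}j(B)B(1)B(-1),\qquad\prod_{i\le j}(1-m_im_j)=j(P)P(1)P(-1).
$$
The result for every $k$ is
$$
\mathcal H_{\rm mag}\doteq\lambda^{4+\eta-\delta-d}\,J\,\frac{j(P)}{j(B)}\,c\,u\,\frac{P(1)P(-1)P(t^{-2})^\eta}{B(1)^{1-\delta}B(-1)B(t^{-2})^\eta}.
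$$
The exponent of $\lambda$ vanishes, and $P=TB$ at the zeros of $E$. This is (5.1). The cancellation of $\lambda$ is where the condition $R(Y)=2$ enters.

**Electric side.** Put $w=x+x^{-1}$ and $w_a=y_a+y_a^{-1}$. The map
$$
\omega_P(f)=\frac{f(x)P(1/x)-f(1/x)P(x)}{x-x^{-1}}
$$
sends $\mathcal V_L$ to polynomials in $w$ of degree at most $L-2$. Its determinant is
$$
\det(P_{i-i'}-P_{i+i'})_{i,i'=1}^{L-1}=j(P).
$$
This identity is classical in stability theory [12]. To see it, write $P=\prod_{i=1}^L(1-\mu_ix)$. The determinant has degree at most $L-1$ in each $\mu_i$ and equals $1$ at $\mu=0$. It vanishes at $\mu_i\mu_{i'}=1$, since $xP/[(1-\mu_ix)(1-\mu_{i'}x)]$ is then in the kernel.

Direct expansion gives
$$
\omega_P(T\dot B+cE\dot B^*)=x^{-d}D\,\omega_B(\dot B)=T_d\prod_a(w-w_a)\;\omega_B(\dot B).
$$
So in $j(P)J$ the $\dot B$ directions contribute $T_d^{\tilde N-1}j(B)$. The remaining $d$ directions are detected by evaluation at $w=w_a$. Varying (4.9),
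$$
\omega_P(\dot P)(w_a)=\frac{P(1/y_a)\,(\dot P-\rho_a\dot P^*)(y_a)}{y_a-y_a^{-1}}=\frac{P(y_a)P(1/y_a)}{y_a-y_a^{-1}}\;\frac{\dot\Pi_a^{\rm el}}{\Pi_a^{\rm el}},
$$
where the last variation is at fixed $P$. Therefore
$$
j(P)\,J\doteq\frac{j(B)}{C}\,\det\frac{\partial\log\Pi^{\rm el}_a}{\partial(T,c)}\prod_aP(y_a)P(1/y_a),\qquad C=\prod_a(y_a-y_a^{-1})\prod_{a<b}(w_a-w_b).
$$

Let $I$ be the Jacobian of $(T,c)$ with respect to $(\log y_1,\dots,\log y_{d-1},\log\rho)$ in rows 1–2, and with respect to $(\log y_a)$ in rows 3–6. In rows 3–6 the flux lattice has index two in $\mathbb Z^d$, which multiplies the Hessian by $4$. By (2.4), equation (5.1) reduces to
$$
\frac{IC}{\mathfrak d}\doteq\Theta\quad(\text{rows 1–2}),\qquad\quad\frac{4\Delta^2IC}{\mathfrak d}\doteq\Theta\quad(\text{rows 3–6}). \tag{5.2}
$$
These identities no longer involve $F$ or $k$.

*Rows 1–2.* Let $v_y=\prod_{a<b}(y_a-y_b)$, which up to sign is the Jacobian of $\log y\mapsto A$. By (4.6),
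$$
A=\frac{A+\bar A}2+\frac e2E,\qquad T=\frac{A+\bar A}2+\frac e2\,\frac{1+\rho^2}{1-\rho^2}E .
$$
The map $(\frac e2,\log\rho)\mapsto(\frac e2\frac{1+\rho^2}{1-\rho^2},c)$ has Jacobian $\pm c$. So $I=\pm c\,v_y$.

Using $\prod y_a=1$, one has
$$
\mathfrak d=\pm v_y^2e^2,\qquad\prod_{a<b}(w_a-w_b)=\pm v_ye^{2-\delta},\qquad\prod_a(y_a-y_a^{-1})=\pm A(1)A(-1).
$$
Also $A(1)=e$ when $\delta=1$, and $A=T$ at the zeros of $E$. This proves (5.2).

*Rows 3–6.* By (4.4), the Jacobian of $\log y\mapsto D$ is $\doteq C$. So $I\doteq C/I'$, where $I'$ is the Jacobian of $(T,c)\mapsto D$. The variation
$$
x^{-d}\dot D=T(x)\dot T(1/x)+T(1/x)\dot T(x)-2c\dot c\,(2+w)(2-w)^{1-\delta}(1+t^4-t^2w)^\eta
$$
is a polynomial in $w$ of degree at most $d-1$. Its top coefficient is $T_d\dot T_1+\dot T_{d-1}$. Its value at $w=-2$ is $2T(-1)\dot T(-1)$, and for $\delta=0$ its value at $w=2$ is $2T(1)\dot T(1)$. We use these $3-\delta$ numbers as coordinates, dividing by the Vandermonde factor $4$ when $\delta=0$.

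For $\eta=0$ they have determinant $\pm2(1-t^2)T(-1)T(1)^{1-\delta}$ on $\dot T\in\mathcal V_d$. The $\dot c$ direction contributes $\pm2c$.

For $\eta=1$ they vanish on $\dot T=E$, and have determinant $\pm2T(-1)T(1)^{1-\delta}$ on $x^2,\dots,x^{d-1}$. After division by $(2+w)(2-w)^{1-\delta}$, the directions $\dot c$ and $\dot T=E$ give two linear functions of $w$. The first has slope $2ct^2$ and vanishes at $w=t^2+t^{-2}$. At that point the second equals
$$
\frac{T(t^{-2})E(t^2)}{(2+w)(2-w)^{1-\delta}}\doteq(1-t^2)^\delta\,T(t^{-2}).
$$

In both cases $I'\doteq4\Theta$. By (4.4), $C^2/\mathfrak d\doteq[T(-1)T(1)^{1-\delta}]^2$. Then (4.5) gives $\Delta^2C^2/\mathfrak d\doteq\Theta^2$, which proves (5.2).

Thus $\mathcal H_{\rm el}\doteq\mathcal H_{\rm mag}$, with no leftover numerical factor. The omitted monomial and sign are flavor–R and R–R background CS terms.

### 5.3 Fibering operators

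We use two general properties of $\mathcal F$ on Bethe vacua [7]. Shifting the logarithm of a flavor fugacity $\xi$ by $2\pi i$ divides $\mathcal F$ by $\Pi_\xi$. Along a family of vacua,
$$
2\pi i\,\mathrm d\log\mathcal F=-\sum_{\xi\ \rm flavor}\log \xi\ \mathrm d\log\Pi_\xi .
$$
Add the background terms of Section 5.1, so that all flavor flux operators agree. Then $\mathcal F_{\rm el}/\mathcal F_{\rm mag}$ is single-valued and locally constant on a dense Zariski-open subset of $\mathcal X$. That subset is connected by Lemma 1. So the ratio is the same for all vacua and all masses, including $t$.

Complex conjugation of all fugacities preserves the bijection and sends $\mathcal F$ to $1/\overline{\mathcal F}$. The constant therefore has modulus one. This completes the proof of the theorem. ∎

## 6 Wilson lines and $G_2$ level-rank duality

Equation (4.2) also maps Wilson lines. For $k\ge2$, reflect it and use $P^*=O(x^k)$ together with (3.4). This gives
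$$
(1-x)^\delta\prod_a(1-xy_a)(1-x/y_a)\equiv\frac{(1-x^2)(1-x/t^2)^\eta P(x)}{\prod_a(1-xx_a)}\pmod{x^{k-1}} .
$$
For $k\ge3$, the electric Wilson line in the representation of $Q_i$ therefore equals
$$
\sum_im_i+\eta\,t^{-2}-\sum_ax_a . \tag{6.1}
$$

Giving complex masses to all flavors in row 2 predicts a level-rank duality for $G_2$. The electric theory becomes the bosonic CS theory $(G_2)_{k-4}$. Its dual is $U(k-4)$ at levels $(-\frac{k+1}2,\frac32)$, with fields $s,\tilde q_0$ and $W=s\tilde q_0\tilde q_0+Y$.

The case $k=5$ lies outside the theorem and gives an independent test. The Bethe equation is $(1+x)(1-x^2)=1$ with $x\ne0$, that is, $x^2+x=1$. By (6.1) the Wilson line in the $\mathbf 7$ is $-x$, so it obeys the Fibonacci fusion rule $\mathbf 7\times\mathbf 7=\mathbf 1+\mathbf 7$. From (3.5),
$$
\mathcal H=\frac1{x^2(1+x)}\cdot\frac{x(3x-1)}{1-x^2}=2-x=\frac{5\pm\sqrt5}2 .
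$$
These are exactly the Verlinde values $S_{0j}^{-2}$ of $(G_2)_1$.

At $F=0$ and higher level, Lemma 3 can fail, because no mass is left to vary. For $k=6$, the vacuum $y=(\zeta,\zeta^2,\zeta^3)$ with $\zeta=e^{i\pi/3}$ has $\rho=1$ and hence $c=\infty$. Its partner lies at the end of the magnetic Coulomb branch and is not seen by the Bethe sum. The general $F=0$ statement therefore rests on the mass flow.

## 7 Summary and Discussion

We extended the chiral/non-chiral dualities of [4, 5] to all CS levels, for the six families in Table 1. At nonzero level the dual gauge group becomes $U(N)$, and the linear monopole term or its coupling to $U$ fixes the topological symmetry. The vacua of both theories are the solutions of the single equation (4.1). From it we proved the equality of the partition functions on all $\mathcal M_{g,p}$. At $k=0$ this gives exact identities for the $Spin(7)$ duality of [4] at every $F\ge6$, and for its $G_2$ duality at every $F\ge5$.

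The theorem concerns these protected observables, and the equivalence of the full infrared theories remains a physical claim. For $k\ge3$ and $F<2d$ we rely on complex mass flows, since Lemma 1 does not cover that range. We did not evaluate the constant phase in $\mathcal F$, which should be a gravitational CS term. It would also be useful to include the vacua at $c=\infty$ directly, since this would allow a test of $G_2$ level-rank duality at every level.

## References

[1] O. Aharony, hep-th/9703215; A. Giveon and D. Kutasov, arXiv:0808.0360; A. Kapustin, arXiv:1104.0466.

[2] O. Aharony, S. Razamat, N. Seiberg and B. Willett, arXiv:1305.3924 and arXiv:1307.0511.

[3] P. Pouliot, hep-th/9507018; P. Pouliot and M. Strassler, hep-th/9510228 and hep-th/9602031; T. Kawano, hep-th/9602035; P. Cho, hep-th/9702059.

[4] K. Nii, *"Chiral" and "Non-chiral" 3d Seiberg duality*, arXiv:1907.03340.

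[5] K. Nii, *3d Spin(N) Seiberg dualities*, arXiv:2002.05005.

[6] C. Córdova, P.-S. Hsin and K. Ohmori, *Exceptional Chern-Simons-matter dualities*, arXiv:1812.11705.

[7] C. Closset, H. Kim and B. Willett, *Supersymmetric partition functions and the three-dimensional A-twist*, arXiv:1701.03171.

[8] A. Kapustin and B. Willett, arXiv:1302.2164; F. Benini and A. Zaffaroni, arXiv:1605.06120; C. Closset and H. Kim, arXiv:1605.06531.

[9] N. Berkovits and N. Nekrasov, *The character of pure spinors*, hep-th/0503075.

[10] K. Nii, *Generalized Giveon-Kutasov duality*, arXiv:2005.04858.

[11] I. Affleck, J. Harvey and E. Witten, Nucl. Phys. B206 (1982) 413.

[12] E. I. Jury, *Inners and Stability of Dynamic Systems*, Wiley, 1974.
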